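\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fT}{\mathfrak T}
\newcommand{\oA}{\overline{\mathfrak A}}
\newcommand{\oF}{\overline{\mathfrak F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hv}{\widehat v}

\title{The field algebra of interacting Bosons:\\
polynomials, derivations and dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz has shown \cite{Bu2} that the resolvents of a non-relativistic Bose
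field give rise to a field algebra which is preserved by the dynamics for all
continuous pair potentials vanishing at infinity, with or without a harmonic
trap. A short proof of this theorem, including its continuity statements, is
given here. The field algebra is described in terms of polynomials in creation
and annihilation operators. The commutator of a creation operator with the time
integrated interaction is found to be a limit of cubic polynomials, and the
theorem follows by the Leibniz rule and a product formula. The stability of the
algebra of observables, a prerequisite of the original proof, is obtained at the
same time.
\end{abstract}

\section{Introduction}

The resolvent algebra of Buchholz and Grundling \cite{BuGr} provides a
C*-algebraic setting for interacting Bosons in infinite space. Its use for this
purpose rests on two theorems of Buchholz. According to the first, an extension
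of its gauge invariant part, the algebra of observables, is stable under dynamics
with pair potentials \cite[Thm.~4.6]{Bu1}. The second establishes this for a field
algebra, whose elements may change the particle number \cite[Thm.~5.3]{Bu2}. We
give a direct proof of the second theorem, which also yields the stability of
the observables.

\medskip
The original proof has two stages. In \cite{Bu1} the observables are identified
with coherent sequences in an inverse system of $n$-particle algebras. The
dynamics is shown to preserve each of these algebras, and then to respect the
maps between them. In \cite{Bu2} an isometry creating one particle is adjoined.
Its time evolution is controlled by comparing the Hamiltonian with its transform
under the isometry. This takes fifteen further lemmas and propositions, involving
two nested Dyson expansions and another verification of coherence. The later
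treatments of Fermions by Siebert \cite{Si} and of the observables of lattice
Bosons by Deuchert, Lampart and Lemm \cite{DeLaLe} also rely on $n$-particle
algebras and coherence relations.

\medskip
None of these constructions is needed if one admits unbounded operators in the
intermediate steps. On states of limited particle number, creation and
annihilation operators are bounded, and their polynomials approximate the
elements of the field algebra in norm. The closure of the polynomials in this
sense is stable under the non-interacting dynamics. It is also stable under the
derivation given by the time integrated interaction. By the Leibniz rule, this
has to be checked only on a single creation operator, where it follows from the
compactness of one operator from the one-particle to the two-particle space. A
product formula then leads to the interacting dynamics. Since that dynamics is
unitarily implemented, it preserves boundedness, and one is back in the field
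algebra.

\medskip
Several ingredients come from earlier work. From \cite{Bu1,Bu2} we take the
truncation of fields by spectral projections of number operators, the device of
proving compactness of an integral through its absolute square, and the use of
time averages in the last step. For Fermions, whose fields are bounded, the
closure of the polynomials serves as the definition of the extended algebra in
\cite{Si}. Kanda \cite[Sec.~2.1]{Ka} observes, for bounded perturbations, that
stability of a resolvent algebra can be tested by applying time integrated
derivations to the generating resolvents. Derivations of the observables for
regularized interactions appear in \cite{Bu3}. The product formula is the first
order Magnus approximation \cite{Ma} in the interaction picture, familiar from
quantum simulation, cf.\ \cite{AnFaLi,ShTr}. What is added here is the polynomial
description of the bosonic field algebra and the resulting reduction of the whole
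theorem to a two-particle statement.

\medskip
Section~2 contains the definitions, and Sec.~3 the polynomial description of the
field algebra. The theorem is stated and proved in Sec.~4, followed by brief
conclusions. No result of \cite{Bu1,Bu2} is assumed. Two standard facts which we
use are proved in a short appendix.

\section{Preliminaries}

Let $\cH_n \doteq L^2(\RR^s)^{\otimes n}$, let $S_n$ be the projection onto its
symmetric subspace $\cF_n$, and let $\cF \doteq \bigoplus_{n\geq 0}\cF_n$ be Fock
space, with vacuum $\Omega$ and number operator $N$. The projection onto
$\bigoplus_{k\leq n}\cF_k$ is denoted by $P_n$; for $n<0$ we put $\cF_n=\{0\}$
and $P_n=0$. For $f\in\cH_1$, the creation and annihilation operators act on
$\Phi\in\cF_n$ by
\begin{equation}\label{e.a}
a^*(f)\,\Phi=\sqrt{n+1}\;S_{n+1}(f\otimes\Phi)\,,\qquad
a(f)\,\Phi=\sqrt n\;(\langle f|\otimes 1)\,\Phi\,.
\end{equation}
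The resolvent algebra $\fR$ is the unital C*-algebra on $\cF$ generated by the
operators $(i\lambda+\phi(f))^{-1}$. Here $\phi(f)$ is the selfadjoint closure of
$a^*(f)+a(f)$, $\lambda\in\RR\setminus\{0\}$, and $f$ lies in the space
$\cD(\RR^s)$ of smooth complex functions of compact support.

\medskip
We say that an operator $X$, defined on $\bigcup_n P_n\cF$, has \emph{charge}
$m\in\ZZ$ if it maps each $\cF_n$ boundedly into $\cF_{n+m}$. No uniformity in $n$
is required. These operators form a space $\fT_m$, which we equip with the
increasing seminorms $|X|_n\doteq\|XP_n\|$. If $X\in\fT_m$ and $Y\in\fT_l$, then
$X^*\in\fT_{-m}$, $XY\in\fT_{m+l}$, and
\begin{equation}\label{e.prod}
|X^*|_n=|X|_{n-m}\,,\qquad |XY|_n\leq |X|_{n+l}\,|Y|_n\,.
\end{equation}
So adjoints and products are continuous. The bounded elements of $\fT_m$ are
identified with their extensions to $\cF$. They are the tensors of \cite{Bu2},
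characterized by $e^{iuN}Xe^{-iuN}=e^{imu}X$, $u\in\RR$. The component of charge
$m$ of an arbitrary bounded operator $B$ is
\[
\Pi_m(B)\doteq\frac1{2\pi}\int_0^{2\pi}\!du\;e^{-imu}\,e^{iuN}Be^{-iuN}\,.
\]
This integral, like all operator integrals below, is taken in the strong operator
topology. The map $\Pi_m$ is a contraction which fixes the tensors of charge $m$,
annihilates those of any other charge, and satisfies $\Pi_m(BP_n)=\Pi_m(B)P_n$.

\medskip
Let $\fR^{(m)}$ be the norm closed space of elements of $\fR$ of charge $m$, and
let $\fR_M\doteq\sum_{|m|\leq M}\fR^{(m)}$. This sum is norm closed since the maps
$\Pi_m$ are continuous. The following notions are those of \cite{Bu2}.

\medskip\noindent
\textbf{Definition:} The (extended) \emph{field algebra} $\oF$ is the norm closure
of the set of bounded operators $F$ on $\cF$ for which there is some $M\in\NN_0$
with
\begin{equation}\label{e.def}
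FP_n\in\fR_MP_n\quad\text{for all } n\in\NN_0\,.
\end{equation}
The operators satisfying this condition with $M=0$ form the \emph{algebra of
observables} $\oA$. The prefix \emph{lct} refers to the locally convex topology on
$\oF$ given by the seminorms $\|F\|_n\doteq\|FP_n\|+\|F^*P_n\|$, $n\in\NN_0$.

\medskip
We need just one fact about $\fR$. A finite dimensional complex subspace
$L\subset\cD(\RR^s)$ determines a factorization $\cF=\cF(L)\otimes\cF(L^\perp)$
into Fock spaces, in which the fields with test functions in $L$ act on the first
factor. One then has
\begin{equation}\label{e.comp}
K\otimes 1\in\fR\quad\text{for every compact operator $K$ on $\cF(L)$}\,,
\end{equation}
cf.\ \cite[Thm.~5.4]{BuGr} or Appendix~\ref{a.1}.

\section{Tensors, polynomials and fields}

Let $\fP^0_m$ be the linear span of the monomials of charge $m$ in the operators
$a^*(f)$, $a(f)$, $f\in\cD(\RR^s)$, where $1$ counts as a monomial of charge $0$.
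Let $\fP_m$ be its closure in $\fT_m$. By \eqref{e.prod},
\begin{equation}\label{e.alg}
\fP_m^{\,*}=\fP_{-m}\,,\qquad \fP_m\,\fP_l\subset\fP_{m+l}\,.
\end{equation}
Since $|a^*(f)|_n\leq\sqrt{n+1}\,\|f\|_2$, monomials depend continuously on their
arguments in $\cH_1$. In particular, $\fP_m$ contains all monomials of charge $m$
with arguments in $\cH_1$. We show that polynomials and resolvents lead to the
same operators on states of limited particle number.

\begin{lemma}\label{l.poly}
For $m\in\ZZ$ and $n\in\NN_0$, the space $\fR^{(m)}P_n$ is the norm closure of
$\fP^0_mP_n$.
\end{lemma}

\begin{proof}
Given a subspace $L\subset\cD(\RR^s)$ with orthonormal basis $e_1,\dots,e_d$, put
$N_L\doteq\sum_j a^*(e_j)a(e_j)$, and let $E_n$ be the spectral projection of $N_L$
for $[0,n]$. It acts on the factor $\cF(L)$, where it has finite rank. Moreover,
$E_nP_n=P_n$ and $E_0=|\Omega\rangle\langle\Omega|\otimes1$.

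\medskip
(i) \emph{Inclusion.} Let $X\in\fP^0_m$ and let $L$ contain its test functions.
Then $XE_n$ has charge $m$ and is of the form $K\otimes1$ with $K$ of finite rank.
By \eqref{e.comp}, $XP_n=XE_nP_n\in\fR^{(m)}P_n$.

\medskip
(ii) \emph{Density.} Any $R=\Pi_m(R)\in\fR^{(m)}$ is a norm limit of operators
$\Pi_m(B)$, where $B$ is a polynomial in resolvents. Let $L$ contain the test
functions in $B$. Since $e^{iuN}$ factorizes, $\Pi_m(B)$ acts only on $\cF(L)$,
and it changes the particle number there by $m$. Hence $\Pi_m(B)E_n$ is a finite
linear combination of operators
\[
|Y\Omega\rangle\langle Z\Omega|\otimes1=YE_0Z^*\,,
\]
where $Y,Z$ are monomials in the $a^*(e_j)$ and $YZ^*$ has charge $m$. Now $Z^*$
maps $P_n\cF$ into itself, and on this space $E_0$ agrees with the polynomial
$\prod_{j=1}^n(1-N_L/j)$. Thus $\Pi_m(B)P_n\in\fP^0_mP_n$.

\medskip
(iii) \emph{Closedness.} We use the usual lifting argument for C*-quotients. Let
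$R\in\fR^{(m)}$ with $r\doteq\|RP_n\|>0$, and put
\[
R'\doteq R\,b(R^*R)\in\fR^{(m)}\,,\qquad b(x)\doteq r/\max\{r,\sqrt x\,\}\,.
\]
Then $\|R'\|\leq r$. Also $R'P_n=RP_n$, because $R^*R$ commutes with $P_n$ and is
bounded by $r^2$ on its range. So every absolutely convergent series in
$\fR^{(m)}P_n$ lifts to an absolutely convergent series in the Banach space
$\fR^{(m)}$. Therefore $\fR^{(m)}P_n$ is complete.
\end{proof}

\begin{proposition}\label{p.field}
The field algebra $\oF$ is the norm closed linear span of the bounded elements of
the spaces $\fP_m$, $m\in\ZZ$, and $\oA$ is the set of bounded elements of $\fP_0$.
In particular, both are C*-algebras.
\end{proposition}

\begin{proof}
As the seminorms increase with $n$, the lemma shows that $X\in\fT_m$ belongs to
$\fP_m$ if and only if $XP_n\in\fR^{(m)}P_n$ for all $n$. So the bounded elements
of $\fP_m$ satisfy \eqref{e.def} with $M=|m|$. Conversely, let $F$ satisfy
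\eqref{e.def}, say $FP_n=\sum_{|m|\leq M}R_{m,n}P_n$ with $R_{m,n}\in\fR^{(m)}$.
Applying $\Pi_m$ gives $\Pi_m(F)P_n=R_{m,n}P_n$ for all $n$. Hence
$\Pi_m(F)\in\fP_m$ and $F=\sum_{|m|\leq M}\Pi_m(F)$. The last assertion follows
from \eqref{e.alg}.
\end{proof}

\section{Derivations and dynamics}

Let $V\in C_0(\RR^s)$ be real and even, let $\kappa\geq0$, and let
$h\doteq-\Delta+\kappa^2x^2$ on $\cH_1$. The Hamiltonians considered in \cite{Bu2}
are the selfadjoint direct sums $H=\bigoplus_nH_n$, where
\begin{equation}\label{e.H}
H_n=\sum_{j=1}^n h_j+\sum_{j\neq k}V(x_j-x_k)\quad\text{on }\cF_n\,.
\end{equation}
For a bounded operator $w$ on $\cH_2$ which commutes with the exchange of the two
factors, define $\widehat w\in\fT_0$ by
$\widehat w\upharpoonright\cF_n\doteq\sum_{j\neq k}w_{jk}$. The indices specify the
factors on which $w$ acts. Thus $H=H_0+\hv$, where $H_0$ is the second
quantization of $h$ and $v$ is multiplication by $V(x_1-x_2)$. With
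$h^{(2)}\doteq h\otimes1+1\otimes h$, we introduce the time integrated potential
\[
v_\tau\doteq\int_0^\tau\!du\;e^{iuh^{(2)}}\,v\,e^{-iuh^{(2)}}\,,\qquad\tau\in\RR\,.
\]
Since $e^{iuH_0}$ acts on each particle separately, one has
$\hv_\tau=\int_0^\tau du\,e^{iuH_0}\,\hv\,e^{-iuH_0}$ on every $\cF_n$.

\medskip
The form of $h$ and the decay of $V$ enter only in the next lemma. Recall that
$e^{irh}$ has a bounded integral kernel for all $r$ outside a discrete set. Its
modulus is $|4\pi r|^{-s/2}$ if $\kappa=0$ and, by Mehler's formula,
$|2\pi\sin(2\kappa r)/\kappa|^{-s/2}$ if $\kappa>0$. For these $r$ the kernel of
$e^{irh^{(2)}}=e^{irh}\otimes e^{irh}$ is bounded as well.

\begin{lemma}\label{l.comp}
Let $f\in\cH_1$ and $\tau\in\RR$. The operator $T:\cH_1\to\cH_2$ given by
$T\psi\doteq v_\tau(f\otimes\psi)$ is compact.
\end{lemma}

\begin{proof}
For $g\in\cH_1$ put $J_g\psi\doteq v(g\otimes\psi)$, so that
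$\|J_g\|\leq\|V\|_\infty\|g\|_2$. We claim that $J_g^*\,e^{irh^{(2)}}J_{g'}$ is
compact for all $g,g'\in\cH_1$ and all $r$ as above. In view of the norm bound, we
may assume that $V,g,g'$ have compact supports. Then all functions in the ranges
of $J_g$ and $J_{g'}$ vanish outside a fixed ball in $\RR^{2s}$. If $\chi$ is its
characteristic function, $\chi\,e^{irh^{(2)}}\chi$ has a bounded kernel of compact
support. So it is a Hilbert--Schmidt operator, which proves the claim.

\medskip
Now $T=\int_0^\tau du\,T(u)$, where
$T(u)\doteq e^{iuh^{(2)}}J_{f(u)}\,e^{-iuh}$ and $f(u)\doteq e^{-iuh}f$. The
operators $T(u)^*T(u')$ are uniformly bounded and, by the claim, compact for
almost all $(u,u')$. If $\psi_j\to0$ weakly in $\cH_1$, dominated convergence gives
\[
\|T\psi_j\|^2=\int_0^\tau\!du\int_0^\tau\!du'\,
\langle\psi_j,T(u)^*T(u')\,\psi_j\rangle\longrightarrow0\,.
\]
Hence $T$ is compact.
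\end{proof}

\noindent\textbf{Remark:} The time integration is essential. The operator
$J_f^*J_f$ is multiplication by $|f|^2*V^2$, so $J_f$ is compact only if it
vanishes.

\medskip
The lemma implies that the commutator with $\hv_\tau$ preserves the spaces
$\fP_m$. Below, the unitary $e^{i\hv_\tau}$ is defined on each $\cF_n$ separately,
and $\Ad U(X)\doteq UXU^*$.

\begin{lemma}\label{l.der}
For $\tau\in\RR$ and $m\in\ZZ$, the maps $\Ad e^{i\tau H_0}$ and
$\Ad e^{i\hv_\tau}$ send $\fP_m$ into itself.
\end{lemma}

\begin{proof}
The first map preserves the seminorms and replaces each argument $f$ of a monomial
by $e^{i\tau h}f$. So it has the stated property.

\medskip
For the second map, consider the derivation $\delta(X)\doteq i[\hv_\tau,X]$. We
compute it on $a^*(f)$, using \eqref{e.a} and the fact that
$\sum_{j\neq k}(v_\tau)_{jk}$ commutes with symmetrization. On $\Phi\in\cF_n$, the
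terms which do not involve the created particle cancel in the commutator. The
other $2n$ terms agree after symmetrization. Thus $\delta(a^*(f))=2i\,Q(T)$, where
$T$ is the operator of Lemma~\ref{l.comp} and, for any bounded $C:\cH_1\to\cH_2$,
\[
Q(C)\,\Phi\doteq n\sqrt{n+1}\;S_{n+1}(C\otimes1)\,\Phi\,,\qquad\Phi\in\cF_n\,,
\]
with $Q(C)\Omega\doteq0$. This definition and \eqref{e.a} give
\[
|Q(C)|_n\leq n\sqrt{n+1}\,\|C\|\,,\qquad
Q\big(|g_1\otimes g_2\rangle\langle g_3|\big)=a^*(g_1)\,a^*(g_2)\,a(g_3)\,.
\]
Being compact, $T$ is a norm limit of finite sums of such rank one operators.
Hence $\delta(a^*(f))\in\fP_1$, and $\delta(a(f))=\delta(a^*(f))^*\in\fP_{-1}$.

\medskip
The Leibniz rule and \eqref{e.alg} now imply $\delta(\fP^0_m)\subset\fP_m$. By
\eqref{e.prod},
\[
|\delta(X)|_n\leq\big(|\hv_\tau|_{n+m}+|\hv_\tau|_n\big)\,|X|_n\,,
\qquad X\in\fT_m\,.
\]
So $\delta(\fP_m)\subset\fP_m$, and the series
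$\Ad e^{i\hv_\tau}(X)=\sum_{k\geq0}\delta^k(X)/k!$ converges in every seminorm.
For $X\in\fP_m$ its sum therefore lies in $\fP_m$.
\end{proof}

The interacting dynamics is obtained by alternating these two maps. On $P_n\cF$
the interaction $\hv$ is bounded by $c_n\doteq n(n-1)\|V\|_\infty$. Duhamel's
formula then yields, for $t\in\RR$ and $k\in\NN$,
\begin{equation}\label{e.trot}
\big|e^{itH}-e^{itH_0}\big|_n\leq c_n|t|\,,\qquad
\big|e^{itH}-\big(e^{i\hv_{t/k}}\,e^{itH_0/k}\big)^k\big|_n\leq c_n^2\,t^2/k\,,
\end{equation}
cf.\ Appendix~\ref{a.2}. We can now prove Buchholz's theorem
\cite[Thm.~5.3]{Bu2}.

\begin{theorem}\label{t.main}
Let $H$ be given by \eqref{e.H} and let $\alpha_t\doteq\Ad e^{itH}$, $t\in\RR$.
\begin{enumerate}
\item[(i)] One has $\alpha_t(\oF)=\oF$ and $\alpha_t(\oA)=\oA$ for all $t\in\RR$.
\item[(ii)] For each $F\in\oF$, the function $t\mapsto\alpha_t(F)$ is
lct-continuous.
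\item[(iii)] The elements of $\oF$ for which this function is norm continuous form
an $\alpha$-invariant C*-algebra $\oF_0$, which is lct-dense in $\oF$.
\end{enumerate}
\end{theorem}

\begin{proof}
For unitaries $U,U'$ of charge $0$ and $X\in\fT_m$, one has $|\Ad U(X)|_n=|X|_n$
and
\begin{equation}\label{e.ad}
|\Ad U(X)-\Ad U'(X)|_n\leq\big(|U-U'|_{n+m}+|U-U'|_n\big)\,|X|_n\,.
\end{equation}

(i) Let $X\in\fP_m$. By \eqref{e.trot} and \eqref{e.ad},
\[
\alpha_t(X)=\lim_{k\to\infty}
\big(\Ad e^{i\hv_{t/k}}\circ\Ad e^{itH_0/k}\big)^k(X)
\]
in every seminorm. So $\alpha_t(X)\in\fP_m$ by Lemma~\ref{l.der}. Since $\alpha_t$
preserves the operator norm, Proposition~\ref{p.field} gives
$\alpha_t(\oF)\subset\oF$ and $\alpha_t(\oA)\subset\oA$. Replacing $t$ by $-t$
gives equality.

\medskip
(ii) If $X$ is a monomial, then $|\Ad e^{itH_0}(X)-X|_n\to0$ as $t\to0$, because
$e^{ith}$ is strongly continuous. The first bound in \eqref{e.trot}, together with
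\eqref{e.ad}, yields $|\alpha_t(X)-X|_n\to0$. The maps $\alpha_t$ form a group and
preserve the seminorms. Hence $t\mapsto\alpha_t(X)$ is continuous in every
seminorm for all $X\in\fP_m$. Applying this to $X$ and $X^*$ proves (ii) for the
bounded elements of $\fP_m$. It extends to their norm closed span $\oF$, since
$\|\alpha_t(F)\|_n\leq2\|F\|$ for all $t$.

\medskip
(iii) As the $\alpha_t$ form a group of isometric automorphisms, $\oF_0$ is an
invariant C*-subalgebra of $\oF$. For bounded $X\in\fP_m$ and $\varepsilon>0$,
consider the bounded operator
\[
X_\varepsilon\doteq\varepsilon^{-1}\int_0^\varepsilon\!du\;\alpha_u(X)\,.
\]
Its Riemann sums lie in $\fP_m$ and converge in every seminorm by (ii). So
$X_\varepsilon\in\fP_m$, whence $X_\varepsilon\in\oF$. Furthermore,
\[
\|\alpha_t(X_\varepsilon)-X_\varepsilon\|\leq2|t|\,\|X\|/\varepsilon\,,\qquad
\|X_\varepsilon-X\|_n\leq\sup_{0\leq u\leq\varepsilon}\|\alpha_u(X)-X\|_n\,.
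\]
The first bound shows that $X_\varepsilon\in\oF_0$, and the second that $X$ lies in
the lct-closure of $\oF_0$ in $\oF$. That closure is a norm closed linear space, so
it equals $\oF$ by Proposition~\ref{p.field}.
\end{proof}

\section{Conclusions}

The stability of the field algebra has been traced back to the compactness of the
map $\psi\mapsto v_\tau(f\otimes\psi)$. The Leibniz rule takes care of arbitrary
particle numbers and charges. Coherence between different particle numbers never
has to be checked, since a polynomial acts on all sectors at once.

\medskip
The proof also shows which assumptions matter. Continuity of $V$ was not used. It
suffices that $V$ is real, even, bounded and measurable, and tends to $0$ at
infinity. The selfadjoint operator $h$ entered only through the compactness of
$\chi e^{irh}\chi$ for characteristic functions $\chi$ of balls and almost all $r$;
the two-particle version follows by taking tensor products. As only small values
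of $\tau=t/k$ are needed, this property is required only for $r$ near $0$. So
Theorem~\ref{t.main} holds for any external potential whose one-particle
propagator has a locally bounded kernel at small non-zero times. Unbounded pair
potentials are not covered, because the estimates depend on $\|V\|_\infty$.

\appendix
\section{Appendix}

We supply the proofs of the standard facts \eqref{e.comp} and \eqref{e.trot}.

\subsection{Resolvents and compact operators}\label{a.1}

Let $e_1,\dots,e_d$ be an orthonormal basis of $L$. Under the usual identification
$\cF(L)\simeq L^2(\RR^d)$, the operators $q_j\doteq\phi(e_j)/\sqrt2$ and
$p_j\doteq\phi(ie_j)/\sqrt2$ become position and momentum operators. Their
resolvents thus generate an irreducible C*-algebra on $\cF(L)$. It contains the
non-zero operator $g(q)g(p)$, where $g(x)\doteq\prod_j(i+x_j)^{-1}$, which is of
Hilbert--Schmidt class since $g\in L^2(\RR^d)$. An irreducible C*-algebra
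containing one non-zero compact operator contains all compact operators
\cite[Sec.~4.1]{Di}. This proves \eqref{e.comp}.

\subsection{The product formula}\label{a.2}

All operators are restricted to $P_n\cF$, where $\|\hv\|\leq c_n$. The unitaries
$\Gamma(\tau)\doteq e^{i\tau H}e^{-i\tau H_0}$ satisfy
\[
\Gamma(\tau)=1+i\int_0^\tau\!du\;\Gamma(u)\,e^{iuH_0}\,\hv\,e^{-iuH_0}\,.
\]
Hence $\|\Gamma(\tau)-1\|\leq c_n|\tau|$, which is the first bound in
\eqref{e.trot}. Inserting it into the integral gives
$\|\Gamma(\tau)-1-i\hv_\tau\|\leq c_n^2\tau^2/2$. Since $\hv_\tau$ is selfadjoint
with norm at most $c_n|\tau|$, one also has
$\|e^{i\hv_\tau}-1-i\hv_\tau\|\leq c_n^2\tau^2/2$. Therefore
\[
\|e^{i\tau H}-e^{i\hv_\tau}e^{i\tau H_0}\|
=\|\Gamma(\tau)-e^{i\hv_\tau}\|\leq c_n^2\tau^2\,.
\]
The second bound in \eqref{e.trot} follows by putting $\tau=t/k$ and using
$\|U^k-U'^{\,k}\|\leq k\,\|U-U'\|$ for unitaries $U,U'$.

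\end{document}
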